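\documentclass[10pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{Algo}[thm]{Algorithm}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{A Sharp Spectral Threshold for 3-Majority on Sparse Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the 3-Majority dynamics every vertex of a graph repeatedly adopts the majority opinion of three random neighbors. With two opinions, the process is known to reach consensus on an $n$-vertex expander in $O(\log n)$ rounds if one opinion starts with a sufficient lead. For an arbitrary start, the best previous condition was that the nontrivial eigenvalues of the random walk are $O(n^{-1/4})$ in absolute value. For regular graphs this requires degree $\Omega(\sqrt n)$.

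We prove that any fixed bound $\lambda<3/4$ on these eigenvalues suffices, provided that the degrees are comparable and exceed a constant. The number $3/4$ is best possible. In particular, 3-Majority reaches consensus in $O(\log n)$ rounds from every start on random regular graphs of large constant degree. The proof linearizes the dynamics along its own trajectory and shows that an undecided trajectory amplifies the change of a single opinion.
\end{abstract}

\section{Introduction and Results}

\subsection{Consensus Dynamics}

Suppose that each vertex of a graph $G$ on $n$ vertices holds one of the opinions $\pm1$. In a round of \emph{3-Majority}, also called \emph{Best-of-three}, all vertices simultaneously sample three neighbors and adopt the majority opinion of the sample. The \emph{consensus time} $\tau$ is the number of rounds until all opinions agree. This is one of the basic protocols for distributed consensus; see~\cite{BCN} for a survey. Let $P$ be the transition matrix of the simple random walk on $G$. Let $\lambda(G)$ be the largest absolute value of an eigenvalue of $P$, after one copy of the eigenvalue $1$ has been removed.

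To reach consensus, the process must first break the symmetry between the two opinions. On the complete graph this is a one-dimensional problem. Sampling noise creates a bias of order $n^{-1/2}$, and a small bias grows by a factor of about $3/2$ per round. On other graphs the drift of the bias has an error term that depends on where the opinions are located. Spectral estimates bound this term by $O(\lambda(G)^2)$, so it is harmless if the bias is already larger than that. It is also harmless if it is no larger than the noise, that is, if $\lambda(G)=O(n^{-1/4})$. Under the latter assumption, and for sufficiently even degrees, Shimizu and Shiraga~\cite{SS20} proved that $\tau=O(\log n)$ from every initial configuration. They did so for a class of voting rules that includes 3-Majority, and asked what happens on weaker expanders.

The gap is wide. On a graph of bounded degree $\lambda(G)$ is at least a constant, so the error bound exceeds the noise by a factor of order $\sqrt n$. One has to exclude the possibility that the local arrangement of the opinions keeps cancelling the emerging bias. In this paper we answer the question for 3-Majority, and we determine exactly how much expansion is needed.

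\subsection{Symmetry Breaking and Spectral Techniques}

Call a simple graph $G$ a \emph{$(d,K,\lambda)$-expander} if all its degrees lie in $[d,Kd]$ and $\lambda(G)\leq\lambda$.

\begin{thm}\label{Thm_main}
For any $\lambda<3/4$ and $K\geq1$ there are constants $d_0,C_0$ such that the following holds. If $G$ is a $(d,K,\lambda)$-expander on $n$ vertices with $d\geq d_0$, then for every initial configuration
$$\pr[\tau>C_0\log n]\leq n^{-1/3}.$$
\end{thm}

The degree may be constant or may grow with $n$ in any way. By the Markov property, $\pr[\tau>jC_0\log n]\leq n^{-j/3}$ for all integers $j\geq1$ (take $C_0\log n$ to be an integer), so $\E\tau=O(\log n)$. For bounded degrees the order $\log n$ is optimal. Indeed, two disjoint monochromatic balls of radius $\Omega(\log n)$ preserve the opinions of their centers for that many rounds.

The spectral condition is optimal as well. The next statement is a version for regular graphs of a phenomenon that Shimizu and Shiraga~\cite{SS21} found in the stochastic block model.

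\begin{proposition}\label{Prop_sharp}
For any $\lambda>3/4$ and all large even $n$ there are a regular graph $G$ on $n$ vertices, with degree $\Omega(n)$ and $\lambda(G)\leq\lambda$, and an initial configuration such that $\tau\geq e^{\Omega(n)}$ with probability $1-e^{-\Omega(n)}$.
\end{proposition}

Theorem~\ref{Thm_main} covers the standard sparse examples. As usual, ``w.h.p.'' means with probability tending to $1$ as $n\to\infty$.

\begin{cor}\label{Cor_examples}
There are absolute constants $\lambda_0,d_1,C_1>0$ such that $\pr[\tau>C_1\log n]\leq n^{-1/3}$ for every initial configuration
\begin{enumerate}
\item on every regular graph with $\lambda(G)\leq\lambda_0$;
\item w.h.p.\ on the random $d$-regular graph, for every fixed $d\geq d_1$;
\item w.h.p.\ on $G(n,p)$, if $np\geq d_1\log n$.
\end{enumerate}
\end{cor}

Our starting point is the analysis of Belief Propagation for 3-coloring by Coja-Oghlan, Mossel, and Vilenchik~\cite{CMV}. They linearize a nonlinear message passing rule at its symmetric fixed point. A spectral gap then ensures that the linear operator amplifies a tiny random perturbation in the right direction, until the messages enter a region from which they converge.

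In~\cite{CMV} the initial perturbation is so small that the linearization is accurate in every coordinate. That is impossible here, because opinions only take the values $\pm1$. We therefore linearize along the random trajectory, and our tiny perturbation is the change of a \emph{single} opinion. We show that if the process remains undecided for $C\log n$ rounds, then many final opinions are each sensitive to $\Omega(n)$ earlier opinions. But the process is monotone, and a monotone function of $n$ independent bits has total influence $O(\sqrt n)$. Hence the process is unlikely to remain undecided.

\subsection{Related Work}

On the complete graph, logarithmic consensus time for majority-type rules goes back to Doerr et al.~\cite{DGMSS}. For 3-Majority with many opinions on that graph see~\cite{BCNPT,SS25}. Cooper, Els\"asser, and Radzik~\cite{CER} treated the related 2-Choices rule on expanders. Their results were extended in~\cite{CERRS,CRRS}, the latter also covering 3-Majority. These papers assume an initial lead that is linear in $n$ when $\lambda(G)$ is constant. Kang and Rivera~\cite{KR} trace the samples of 3-Majority backwards in time, as we do. They assume independent biased initial opinions and minimum degree $n^{\Omega(1/\log\log n)}$.

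The closest results are those of Shimizu and Shiraga. To our knowledge, their condition $\lambda(G)=O(n^{-1/4})$ from~\cite{SS20} is the best previous one for arbitrary expanders and arbitrary starts. For $G(n,p)$ it means $p=\Omega(n^{-1/2})$. In~\cite{SS21} they locate a phase transition for 3-Majority on two equal communities, at the ratio $1/7$ between the two edge probabilities. This ratio corresponds to the eigenvalue $3/4$. Theorem~\ref{Thm_main} says that no expander with large comparable degrees does worse than this example.

Several of our tools are classical. These include the bound on the influence of monotone functions~\cite{OD}, Tanner's expansion bound~\cite{Tanner}, and the energy function for parallel threshold dynamics~\cite{GO,MW}. Influences were applied to the deterministic majority dynamics in~\cite{MNT}. Discarding a few vertices to obtain a well-behaved core is familiar from Alon and Kahale~\cite{AK}. Our Lemma~\ref{Lemma_Z} is an elementary variant of the factorization argument used by Le, Levina, and Vershynin~\cite{LLV}.

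\section{The 3-Majority Dynamics}\label{Sec_dyn}

\begin{Algo}\upshape\texttt{3-Majority}$(G,X_0)$\\
\emph{Input:} A graph $G$ with vertex set $V$, and opinions $X_0\in\{\pm1\}^V$.\\
In round $t=0,1,\ldots$ each vertex $v$ independently
\begin{enumerate}
\item samples three neighbors $u_1,u_2,u_3$ uniformly at random, with replacement;
\item lets $X_{t+1}(v)$ be the majority of $X_t(u_1),X_t(u_2),X_t(u_3)$.
\end{enumerate}
\end{Algo}

Throughout, functions of vectors and products of vectors are taken coordinatewise. Let
$$M_t=PX_t,\qquad p_t=\frac{1+M_t}2,\qquad f(m)=\frac{3m-m^3}2.$$
Thus $p_t(v)$ is the fraction of neighbors of $v$ with opinion $1$. Given $X_t$, the entries of $X_{t+1}$ are independent with means $f(M_t)$, and $X_{t+1}(v)=1$ has probability $a_t(v)$, where
\begin{equation}\label{eqa}
a_t=3p_t^2-2p_t^3.\qquad\mbox{Moreover,}\qquad f'(M_t)=\tfrac32(1-M_t^2)=6p_t(1-p_t).
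\end{equation}
For large degrees we expect $M_{t+1}$ to be close to $Pf(M_t)$. The derivative of the map $y\mapsto Pf(y)$ is the operator $z\mapsto P(f'(y)z)$.

This derivative has a combinatorial counterpart. Suppose that exactly two of the three samples of $v$ in round $t$, say $u$ and $u'$, have opinion $1$. Then we call $(u,t)$ and $(u',t)$ the \emph{parents} of $(v,t+1)$. Here $u=u'$ is allowed. In all other cases $(v,t+1)$ has no parents. \emph{Ancestors} are parents, parents of parents, and so on.

\begin{remark}\upshape\label{Rem_pivot}
For fixed samples the process is monotone. If $(u,s)$ is an ancestor of $(v,T)$, then $X_s(u)=X_T(v)=1$, and changing $X_s(u)$ to $-1$ changes $X_T(v)$ to $-1$. Indeed, by monotonicity no opinion increases. So once a parent has changed, its child has two samples with opinion $-1$ and changes too.
\end{remark}

\begin{remark}\upshape
At the symmetric point $y=0$ the derivative is $\frac32P$. For $\lambda<2/3$ its only unstable direction is the constant vector. For $2/3<\lambda<3/4$ the map may have non-constant fixed points and orbits of period two. We will have to show that all of these are unstable as well.
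\end{remark}

\section{Proof of Theorem~\ref{Thm_main}}

\subsection{Preliminaries and Notation}

Fix $\lambda<3/4$ and $K$. We may assume that $\lambda\geq1/2$, and we set $\rho=4\lambda/3<1$. Let $G$ be a $(d,K,\lambda)$-expander with $d$ sufficiently large. Since $n>d$, also $n$ is large. Constants may depend on $\lambda$ and $K$, but not on $d$ or $G$.

Let $\pi$ be the stationary distribution of $P$. We write $\pi(\phi)=\sum_v\pi(v)\phi(v)$, $\scal\phi\psi=\pi(\phi\psi)$, and $\|\phi\|^2=\scal\phi\phi$. Also, $\pi(z<\kappa)$ denotes the measure of the set $\{v:z(v)<\kappa\}$. The operator $P$ is self-adjoint for this scalar product, and
\begin{equation}\label{eqbasic}
\|P\phi-\pi(\phi)\|\leq\lambda\|\phi-\pi(\phi)\|,\qquad P(v,u)\leq1/d,\qquad \nu(v):=n\pi(v)\in[1/K,K].
\end{equation}

We use McDiarmid's inequality~\cite{McD} in the following form. Let $Y$ be a function of $N$ independent variables, and suppose that changing one of them changes $Y$ by at most $b$. Then $\E e^{\kappa(Y-\E Y)}\leq e^{\kappa^2b^2N/8}$ for all real $\kappa$, and $\pr[Y\geq\E Y+s]\leq\exp(-2s^2/(b^2N))$ for $s>0$.

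For $0\leq b<1$ let $\mathrm{odds}(b)=b/(1-b)$.

\begin{lem}\label{Lemma_spread}
If $\pi(A)=a>0$ and $b=\pi(P\one_A<a/8)$, then $\mathrm{odds}(b)\leq\frac34\mathrm{odds}(1-a)$.
\end{lem}
\begin{proof}
Let $B=\{P\one_A<a/8\}$. We have $b<1$, because $P\one_A$ has mean $a$. By~(\ref{eqbasic}),
$$ab/8\geq\scal{\one_B}{P\one_A}\geq ab-\lambda\sqrt{a(1-a)b(1-b)}.$$
Hence $\mathrm{odds}(b)\leq(8\lambda/7)^2\mathrm{odds}(1-a)$, and $(8\lambda/7)^2\leq36/49<3/4$.
\end{proof}

\subsection{Outline of the Analysis}

We begin with a deterministic statement. Call $M_0,\ldots,M_T\in[-1,1]^V$ an \emph{undecided $\eta$-orbit} if
$$\|M_{t+1}-Pf(M_t)\|\leq\eta\quad(t<T),\qquad|\pi(M_t)|\leq0.98\quad(t\leq T).$$
For a small constant $c>0$ define a truncated derivative by
\begin{equation}\label{eqD}
D_t=\max\{\min\{f'(M_t),4/3\}-c,\,0\},\qquad L_tz=P(D_tz).
\end{equation}
The cap $4/3$ ensures that
\begin{equation}\label{eqL}
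\|L_tz\|\leq|\pi(L_tz)|+\rho\|z\|.
\end{equation}
Thus $L_t$ cannot amplify a vector that stays concentrated on a small set. Nonetheless, it does amplify vectors that are positive almost everywhere. We prove this in Section~\ref{Sec_growth}.

\begin{proposition}\label{Prop_growth}
There are $\beta,c\in(0,1/2)$, integers $r,R\geq1$, and $\eta_0>0$, depending only on $\lambda$, such that the following holds for every undecided $\eta_0$-orbit and all $r\leq t\leq T-R$. If $z\geq0$ and $\pi(z<1)\leq\beta$, then
$$\pi(L_{t+R-1}\cdots L_tz<4)\leq0.9\beta.$$
\end{proposition}

Fix these constants and return to the random process. If $D_t(v)>0$, then~(\ref{eqa}) shows that
\begin{equation}\label{eqnondeg}
p_t(v),\ 1-p_t(v)\geq c/6,\qquad\mbox{and hence}\qquad a_t(v),\ 1-a_t(v)\geq c^2/36.
\end{equation}
Define
$$\Theta_t(v)=D_t(v)\,\one\{X_{t+1}(v)=1\}/a_t(v),$$
with $\Theta_t(v)=0$ if $D_t(v)=0$. Given $X_t$, the entries of $\Theta_t$ are independent with means $D_t$. They lie in $[0,\Lambda]$, where $\Lambda=48/c^2$. Let
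$$\mathcal F=\{\min\{P\phi,\theta\}:\ \|\phi\|_\infty\leq1,\ 0\leq\theta\leq1\}.$$
We say that round $t$ is \emph{$\eta$-regular} if
\begin{description}
\item[R1.] $\|M_{t+1}-Pf(M_t)\|\leq\eta$, and
\item[R2.] $\|P((\Theta_t-D_t)\psi)\|\leq\eta$ for all $\psi\in\mathcal F$.
\end{description}
The next proposition is proved in Section~\ref{Sec_regular}.

\begin{proposition}\label{Prop_regular}
For any $\eta>0$ and all sufficiently large $d$, each round $t$ is $\eta$-regular with probability $1-e^{-\Omega(n)}$, whatever the value of $X_t$.
\end{proposition}

For a time $T$ and $1\leq s<T$, let $A_s(v)$ be the set of all $u$ such that $D_{s-1}(u)>0$ and $(u,s)$ is an ancestor of $(v,T)$. Let $\mathcal U$ be the event that rounds $0,\ldots,T-1$ are $\eta$-regular and that $|\pi(X_t)|\leq0.98$ for all $t\leq T$. This event is determined by the trajectory $X_0,\ldots,X_T$. In Section~\ref{Sec_anc} we turn Proposition~\ref{Prop_growth} into a lower bound on the number of ancestors.

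\begin{proposition}\label{Prop_anc}
There are constants $\eta,\eps>0$ and a time $T=O(\log n)$ such that for sufficiently large $d$, on the event $\mathcal U$,
$$\E\Big[\sum_{v\in V}\sum_{s=1}^{T-1}|A_s(v)|\ \Big|\ X_0,\ldots,X_T\Big]\geq\eps n^2.$$
\end{proposition}

Monotonicity gives a much smaller upper bound.

\begin{lem}\label{Lemma_inf}
For all $v$ and $s$ we have $\E|A_s(v)|\leq9c^{-2}\sqrt n$.
\end{lem}
\begin{proof}
Condition on $X_{s-1}$ and on the samples of rounds $s,\ldots,T-1$. The bits $b_u=\one\{X_s(u)=1\}$ are then independent with means $a_{s-1}(u)$, and $Y=\one\{X_T(v)=1\}$ is an increasing function of them. Call $u$ pivotal if flipping $b_u$ changes $Y$. This event is independent of $b_u$. Hence
$$\sum_u(1-a_{s-1}(u))\,\pr[u\mbox{ is pivotal},\ b_u=1]=\sum_u\Cov(b_u,Y)=\Cov\Big(\sum_ub_u,Y\Big)\leq\frac{\sqrt n}4.$$
By Remark~\ref{Rem_pivot}, each $u\in A_s(v)$ is pivotal and has $b_u=1$. By~(\ref{eqnondeg}), it also satisfies $1-a_{s-1}(u)\geq c^2/36$.
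\end{proof}

Finally, a large majority takes over quickly.

\begin{lem}\label{Lemma_end}
If $|\pi(X_0)|>0.98$, then $\tau=O(\log n)$ with probability $1-O(1/n)$.
\end{lem}
\begin{proof}
By symmetry assume that $\pi(X_0)<-0.98$. Let $Y_t=\|p_t\|^2$, so that $Y_0\leq\pi(p_0)<0.01$. We have $a_t\leq\min\{3p_t^2,\frac98p_t\}$. Thus, if $Y_t\leq0.01$ and $d\geq100$, then
$$\E[Y_{t+1}\mid X_t]\leq\|Pa_t\|^2+\frac{\pi(a_t)}d\leq9Y_t^2+\Big(\frac98\lambda\Big)^2Y_t+\frac{3Y_t}d\leq0.9Y_t.$$
One entry of $X_{t+1}$ affects $Y_{t+1}$ by at most $2K/n$. So McDiarmid's inequality shows that $Y_{t+1}\leq0.01$ with probability $1-e^{-\Omega(n)}$. Unless all opinions are $-1$, we have $Y_t\geq\pi(p_t)^2\geq(Kn)^{-2}$. Therefore $\pr[\tau>t]\leq te^{-\Omega(n)}+0.9^t(Kn)^2$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{Thm_main}.}
Proposition~\ref{Prop_anc} and Lemma~\ref{Lemma_inf} give $\eps n^2\pr[\mathcal U]\leq9c^{-2}Tn^{3/2}$. Hence $\pr[\mathcal U]=O(n^{-1/2}\log n)$. By Proposition~\ref{Prop_regular}, with probability $1-O(n^{-1/2}\log n)$ there is therefore a time $t\leq T$ with $|\pi(X_t)|>0.98$. Apply Lemma~\ref{Lemma_end} from the first such time. The total failure probability is below $n^{-1/3}$ once $d_0$, and thus $n$, is large enough.\qed

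\subsection{Proof of Proposition~\ref{Prop_growth}}\label{Sec_growth}

We first show that every approximate undecided orbit of period one or two is unstable. This is where the number $3/4$ enters. For $m\in[-1,1]$ write $q=m^2$ and define
$$w(m)=q(1-q)(1-3q),\qquad k(m)=4m-3f(m)=\frac{m(3q-1)}2,\qquad h(m)=\min\Big\{\frac{1-3q}{5-3q},\frac17\Big\}.$$
Note that $h=(D-1)/(D+1)$ for $D=\min\{f'(m),4/3\}$. Expanding both sides verifies the identity
\begin{equation}\label{eqid}
\tfrac9{16}f(m)^2-m^2+\tfrac7{16}k(m)^2=\tfrac38w(m).
\end{equation}

\begin{lem}\label{Lemma_point}
Let $s\in[0,1]$ and $\alpha=\min\{8/9,(1-s)^2\}$. Then $w(m)\leq\alpha h(m)+(k(m)-s)^2$ for all $m\in[-1,1]$.
\end{lem}
\begin{proof}
Let $\kappa=|k(m)|$. As $(k-s)^2\geq(\kappa-s)^2$, it suffices to prove $w\leq\alpha h+(\kappa-s)^2$. By symmetry and continuity we may assume that $0\leq m<1$. Then $h>-1$, and minimizing over all real $s$ gives
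\begin{equation}\label{eqmin}
h(1-s)^2+(\kappa-s)^2\geq\frac h{1+h}(1-\kappa)^2.
\end{equation}
Let $J(q)=q(1-q)(5-3q)$. For $q\geq1/9$ we have
\begin{equation}\label{eqw}
w=J(q)\,h=\frac h{1+h}\cdot6q(1-q)^2.
\end{equation}
The function $J$ is increasing on $[0,1/3]$ and concave on $[0,4/9]$, with $J(1/3)=8/9<J(4/9)$.

\emph{Case 1: $q\leq1/9$.} Here $h=1/7$, $\kappa\leq1/9$, and $w\leq q(1-3q)\leq1/12$. If $\alpha=8/9$, then $\alpha h>1/12$. Otherwise we use~(\ref{eqmin}), whose right-hand side is at least $8/81>1/12$.

\emph{Case 2: $1/9<q\leq1/3$.} Here $h\geq0$. If $\alpha=8/9$, then $w=Jh\leq\alpha h$. Otherwise, by~(\ref{eqmin}) and~(\ref{eqw}), it suffices to show $\sqrt6\,m(1-m^2)\leq1-\kappa$. This holds because $\frac52m(1-m^2)+\kappa=3m-4m^3\leq1$.

\emph{Case 3: $1/3<q\leq4/9$.} Here $h<0$ and $J\geq8/9\geq\alpha$, so $w=Jh\leq\alpha h$.

\emph{Case 4: $q>4/9$.} Here $h<0$, so $\alpha h\geq(1-s)^2h$. By~(\ref{eqmin}) and~(\ref{eqw}), it suffices to show $1-\kappa\leq\sqrt6\,m(1-m^2)$. Since $1-\kappa=(1-m)(1+\frac32m(1+m))$, this amounts to $(\sqrt6-\frac32)m(1+m)\geq1$. That is true because $m(1+m)\geq10/9$.
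\end{proof}

\begin{lem}\label{Lemma_unstable}
There are $\gamma,\zeta_0\in(0,1/10)$, depending only on $\lambda$, with the following property. Suppose that $y,y'\in[-1,1]^V$ satisfy $|\pi(y)|,|\pi(y')|\leq0.98$ and $\|y'-Pf(y)\|,\|y-Pf(y')\|\leq\zeta_0$. Then $\frac12\pi(h(y))+\frac12\pi(h(y'))\geq2\gamma$.
\end{lem}
\begin{proof}
Otherwise, take a sequence of counterexamples with $\gamma,\zeta_0\to0$, on possibly different graphs. Pass to weak limits of the distributions of $y$ and $y'$ under $\pi$. We obtain a uniformly random sign $\sigma$ and a random variable $Y\in[-1,1]$ whose two conditional laws given $\sigma$ are these limits. They satisfy $\E h(Y)\leq0$ and $|\E[Y\mid\sigma]|\leq0.98$. By~(\ref{eqbasic}), for $i=\pm1$,
$$\E[Y\mid\sigma=-i]=\E[f(Y)\mid\sigma=i],\qquad\Var(Y\mid\sigma=-i)\leq\lambda^2\Var(f(Y)\mid\sigma=i).$$
Let $s=\E Y$ and $s'=\E[\sigma Y]$. Replacing $Y$ by $-Y$ if necessary, we may assume that $s\geq0$. We have $\E f(Y)=s$ and $\E[\sigma f(Y)]=-s'$. Averaging the two variance bounds gives
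\begin{equation}\label{eqvar}
\E Y^2-s^2-s'^2\leq\lambda^2\Delta,\qquad\mbox{where}\quad\Delta=\E f(Y)^2-s^2-s'^2\geq0.
\end{equation}

If $\Delta=0$, then $Y$ is a function of $\sigma$, and $f$ exchanges its two values. As $f$ is increasing, the two values are equal to the same fixed point of $f$. The bound $0.98$ forces $Y=0$, which contradicts $h(0)>0$.

Hence $\Delta>0$. We have $\E k(Y)=s$ and $\E[\sigma k(Y)]=7s'$, so $s'^2\leq\Var\,k(Y)/49$. Now~(\ref{eqid}) and~(\ref{eqvar}) yield
$$\tfrac38\E w(Y)\geq(\tfrac9{16}-\lambda^2)\Delta+\tfrac7{16}\big(\Var\,k(Y)-s'^2\big)>\tfrac37\Var\,k(Y).$$
In particular $\E w(Y)>\Var\,k(Y)$. But Lemma~\ref{Lemma_point} gives $\E w(Y)\leq\alpha\E h(Y)+\Var\,k(Y)\leq\Var\,k(Y)$, a contradiction.
\end{proof}

Set $\beta=\gamma/4$. In the next lemma $D$ and $D'$ also denote the corresponding multiplication operators.

\begin{lem}\label{Lemma_static}
Let $y,y'$ be as in Lemma~\ref{Lemma_unstable}, and let $c\leq\gamma/2$. Obtain $D,D'$ from $y,y'$ as in~(\ref{eqD}). If $\pi(B)\geq1-\beta$, then
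$$\pi\big((PD'PD)^j\one_B\big)\geq\gamma^2(1+\gamma)^{2j}\qquad(j\geq1).$$
\end{lem}
\begin{proof}
Let $g=D/(1+D)$ and $\phi=\sqrt D/(1+D)$, and define $g',\phi'$ likewise. Then $g^2+\phi^2=g$ and $\phi\leq1/2$. Since $2g-1\geq h(y)-2c$, and similarly for $g'$, the number $\bar g=\frac12\pi(g+g')$ satisfies $2\bar g-1\geq\gamma$. By~(\ref{eqbasic}),
\begin{align*}
\scal{g'}{Pg}&\geq\pi(g)\pi(g')-\tfrac12\|g-\pi(g)\|^2-\tfrac12\|g'-\pi(g')\|^2\\
&=2\bar g^2-\bar g+\tfrac12(\|\phi\|^2+\|\phi'\|^2)\ \geq\ \gamma/2+\|\phi\|\|\phi'\|.
\end{align*}
Replacing $g$ by $g\one_B$ decreases the left-hand side by at most $\beta=\gamma/4$. Thus, with $Q=\sqrt{D'}P\sqrt D$ and $\phi_B=\phi\one_B$, we have $\scal{\phi'}{Q\phi_B}\geq\gamma/4+\|\phi_B\|\|\phi'\|$. As $\|\phi'\|,\|\phi_B\|\leq1/2$, it follows that
$$\|Q\phi_B\|\geq\|\phi_B\|+\gamma/2\geq(1+\gamma)\|\phi_B\|.$$
Since $\|Q\|\leq4/3$, the first inequality also gives $\|\phi_B\|\geq\gamma$. Apply Jensen's inequality to the spectral measure of $Q^*Q$ to get
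$$\gamma^2(1+\gamma)^{2j}\leq\scal{\phi_B}{(Q^*Q)^j\phi_B}=\scal{g\one_B}{(PD'PD)^{j-1}PD'P(g\one_B)}.$$
The assertion follows because $g\leq\min\{1,D\}$.
\end{proof}

An undecided orbit need not be close to a periodic one at all times. The next two lemmas show that the exceptional times are few, and that the derivative does not degenerate at these times.

\begin{lem}\label{Lemma_energy}
Along an undecided $\eta$-orbit, $\sum_{s=t}^{t+R-2}\|M_{s+2}-M_s\|^4\leq32$ whenever $t+R\leq T$ and $\eta\leq1/(2R)$.
\end{lem}
\begin{proof}
Let $\Psi(m)=\frac34m^2-\frac38m^4$, so that $\Psi'(m)=mf'(m)$. Define
$$\mathcal E_s=\pi(\Psi(M_s))+\pi(\Psi(M_{s+1}))-\scal{f(M_s)}{Pf(M_{s+1})}\in[-1,2].$$
Since $P$ is self-adjoint,
$$\mathcal E_s-\mathcal E_{s+1}=\pi\big(\Psi(M_s)-\Psi(M_{s+2})\big)-\scal{f(M_s)-f(M_{s+2})}{Pf(M_{s+1})}.$$
Replacing $Pf(M_{s+1})$ by $M_{s+2}$ changes this expression by at most $2\eta$. For $a,b\in[-1,1]$ and $m=b+\theta(a-b)$ with $0\leq\theta\leq1$, we have $1-m^2\geq\theta(1-\theta)(a-b)^2$. Hence
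$$\Psi(a)-\Psi(b)-b(f(a)-f(b))=\int_b^a(m-b)f'(m)\,dm\geq\frac{(a-b)^4}8.$$
Therefore $\mathcal E_s-\mathcal E_{s+1}\geq\frac18\|M_{s+2}-M_s\|^4-2\eta$. Summing over $s$ completes the proof.
\end{proof}

\begin{lem}\label{Lemma_interior}
For any $\beta'>0$ there are $c\in(0,\gamma/2]$, $r\geq1$, and $\eta>0$ such that every undecided $\eta$-orbit satisfies $\pi(D_t<c)\leq\beta'$ for all $t\geq r$.
\end{lem}
\begin{proof}
Let $y_0=M_{t-r}$ and $y_{i+1}=Pf(y_i)$. The function $1-y_0$ takes values in $[0,2]$ and has mean at least $0.02$. So it is at least $0.01$ on a set of measure at least $0.005$.

Suppose that $1-y_i\geq\kappa$ on a set $A$. As $1-f(m)\geq(1-m)^2/2$, we get $1-y_{i+1}\geq\frac12\kappa^2P\one_A$. Iterating Lemma~\ref{Lemma_spread}, we find $r$ and $\kappa_r>0$, depending only on $\beta'$, such that $1-y_r\geq\kappa_r$ outside a set of measure $\beta'/3$. The same argument applies to $1+y_r$.

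Since $f$ is $\frac32$-Lipschitz, $\|M_t-y_r\|\leq2(3/2)^r\eta$. For small $\eta$, Chebyshev's inequality therefore gives $|M_t-y_r|\leq\kappa_r/2$ outside a set of measure $\beta'/3$. Outside all three sets, $f'(M_t)\geq\frac34\kappa_r$. Take $c=\min\{\kappa_r/4,\gamma/2\}$.
\end{proof}

\noindent\emph{Proof of Proposition~\ref{Prop_growth}.}
Let $a_0=(1-\rho)^2/4$. Choose $0<\beta'\leq a_0/2$ so small that $\mathrm{odds}(b+\beta')\leq\frac{16}{15}\mathrm{odds}(b)$ for all $b\in[\beta,1-a_0]$. Take $c,r$ from Lemma~\ref{Lemma_interior}, and let $c_1=ca_0/16$. The number $\eta_0$ will be chosen last. For $z\geq0$ let $\lev(z)$ be the largest $\kappa$ such that $\pi(z<\kappa)\leq\beta$.

\emph{Arbitrary steps.} Let $s\geq r$, $b\in[\beta,1-a_0]$, and $\pi(z<\kappa)\leq b$. The set $A=\{z\geq\kappa,\ D_s\geq c\}$ has measure at least $1-b-\beta'\geq a_0/2$, and $L_sz\geq c\kappa P\one_A$. So Lemma~\ref{Lemma_spread} gives
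\begin{equation}\label{eqstep}
\mathrm{odds}\big(\pi(L_sz<c_1\kappa)\big)\leq\tfrac45\mathrm{odds}(b).
\end{equation}
Taking $b=\beta$, we get
\begin{equation}\label{eqstep2}
\pi\big(L_sz<c_1\lev(z)\big)\leq0.9\beta,\qquad\mbox{and in particular}\qquad\lev(L_sz)\geq c_1\lev(z).
\end{equation}
Iterating~(\ref{eqstep}), we also find a constant $r_1\geq1$ with the following property. If $\pi(z\geq\kappa)\geq a_0$, then after any $r_1$ consecutive steps the level is at least $c_1^{r_1}\kappa$.

\emph{Quiet steps.} Let $K_0=4c_1^{-r_1}$. Choose $j$ with $\gamma^2(1+\gamma)^{2j}\geq K_0+1$, and let $R_1=2j+r_1$. Choose $0<\zeta\leq\zeta_0/2$ with $6j^2(4/3)^{2j}\zeta\leq1$, and assume that $\eta_0\leq\zeta$. Call a time $s$ \emph{quiet} if $\|M_{l+2}-M_l\|\leq\zeta$ for all $s\leq l<s+2j$.

We claim that, starting from a quiet time $s\geq r$, the level doubles within at most $R_1$ steps. By scaling and monotonicity it suffices to consider $z_0=\one_B$ with $\pi(B)\geq1-\beta$, and to reach level $2$. Let $z_{i+1}=L_{s+i}z_i$. Lemma~\ref{Lemma_static} applies to $y=M_s$ and $y'=M_{s+1}$. As $f'$ is $3$-Lipschitz, each $D_{s+i}$ with $i<2j$ is within distance $3j\zeta$ of $D_s$ or $D_{s+1}$, according to the parity of $i$. Replacing the factors one at a time gives
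$$\|z_{2j}-(PD_{s+1}PD_s)^j\one_B\|\leq2j\cdot(4/3)^{2j}\cdot3j\zeta\leq1.$$
Hence $\pi(z_{2j})\geq K_0$. Let $i\leq2j$ be the first index with $\pi(z_i)\geq K_0$. Iterating~(\ref{eqL}) yields $\|z_i\|\leq\pi(z_i)/(1-\rho)$. By the Paley--Zygmund inequality, $\pi(z_i\geq K_0/2)\geq a_0$. After $r_1$ further steps the level is thus at least $2$, as claimed.

\emph{A block of $R$ steps.} Suppose that $\eta_0\leq1/(2R)$. By Lemma~\ref{Lemma_energy}, at most $N=64j\zeta^{-4}$ of the times in $[t,t+R-R_1)$ are not quiet. Note that $N$ does not depend on $R$. Start at time $t$ with $\lev(z)\geq1$. As long as the current time is less than $t+R-R_1$, use the claim if it is quiet, and take a single step otherwise. Then finish with between $1$ and $R_1$ single steps. By~(\ref{eqstep2}), outside a set of measure $0.9\beta$ the final vector is at least
$$c_1^{N+R_1}\,2^{(R-R_1-N)/R_1}.$$
Choose $R$ so large that this is at least $4$. Finally, choose $\eta_0$ to meet the above requirements and that of Lemma~\ref{Lemma_interior}.\qed

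\subsection{Proof of Proposition~\ref{Prop_regular}}\label{Sec_regular}

Suppose that $\xi$ has independent centered entries, each confined to an interval of length $\Lambda$. Then $\E\|P\xi\|^2\leq\Lambda^2/d$ by~(\ref{eqbasic}). Changing $\xi(u)$ changes $\|P\xi\|^2$ by at most $2\Lambda^2\pi(u)\leq2K\Lambda^2/n$. So for $d\geq8\Lambda^2/\eta^2$, McDiarmid's inequality gives
\begin{equation}\label{eqconc}
\pr[\|P\xi\|>\eta/2]\leq e^{-c_2n},
\end{equation}
where $c_2>0$ does not depend on $d$. Taking $\xi=X_{t+1}-f(M_t)$ proves {\bf R1}.

For {\bf R2}, let $\delta=\eta/(12\Lambda)$. As $\mathrm{tr}\,P^2\leq n/d$, the eigenvectors of $P$ with eigenvalues larger than $\delta$ in absolute value span a space of dimension at most $n/(d\delta^2)$. Every $P\phi$ with $\|\phi\|_\infty\leq1$ is within distance $\delta$ of the unit ball of this space. Take a $\delta$-net of this ball and a grid of mesh $\delta$ for the parameter $\theta$. This covers $\mathcal F$ by at most
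$$(2/\delta)(3/\delta)^{n/(d\delta^2)}$$
balls of radius $3\delta$. For large $d$ this number is less than $e^{c_2n/2}$.

From each ball that meets $\mathcal F$ choose one $\psi\in\mathcal F$, and apply~(\ref{eqconc}) to $\xi=(\Theta_t-D_t)\psi$. The map $\psi\mapsto\|P((\Theta_t-D_t)\psi)\|$ is $\Lambda$-Lipschitz, and $6\delta\Lambda=\eta/2$. Thus the union bound proves {\bf R2}.\qed

\subsection{Proof of Proposition~\ref{Prop_anc}}\label{Sec_anc}

Throughout this section we fix a trajectory $X_0,\ldots,X_T$ in $\mathcal U$, where $\eta\leq\eta_0$ and $T-r$ is a positive multiple of $R$. Since $\pi(M_t)=\pi(X_t)$, the sequence $(M_t)$ is an undecided $\eta$-orbit. Our plan is to follow the ancestors of a vertex backwards in time. There are two obstacles: the ancestors may wander into regions where they die out, and different lines of descent may collide. We first construct weights that steer them away from bad regions.

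Let $B_t\phi=P((\Theta_t-D_t)P\phi)$. Condition {\bf R2} with $\theta=1$ shows that $\|B_t\phi\|\leq\eta$ whenever $\|\phi\|_\infty\leq1$. We need a version of this bound for vectors with small support.

\begin{lem}\label{Lemma_Z}
For each $t<T$ there is a set $Z_t$ with $\pi(Z_t)\leq\eta$ such that $\|B_t\phi\|^2\leq\eta\|\phi\|_\infty^2\,\pi(\supp\,\phi)$ for all $\phi$ that vanish on $Z_t$.
\end{lem}
\begin{proof}
Take a maximal family of vectors $\phi_i$ with disjoint supports such that $\|\phi_i\|_\infty=1$ and $\|B_t\phi_i\|^2>\eta\,\pi(\supp\,\phi_i)$. Let $Z_t$ be the union of the supports. The asserted inequality holds by maximality. With independent random signs,
$$\eta\,\pi(Z_t)\leq\sum_i\|B_t\phi_i\|^2=\E\Big\|B_t\sum_i\pm\phi_i\Big\|^2\leq\eta^2.\qedhere$$
\end{proof}

\begin{lem}\label{Lemma_H}
There is a constant $\omega>0$ such that for all sufficiently small $\eta$ there are vectors $H_t\geq0$, $r<t\leq T$, with the following properties.
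\begin{description}
\item[W1.] If $H_t(v)\neq0$, then $\omega\leq H_t(v)\leq\Lambda^R$, $\Theta_{t-1}(v)>0$, and $v\notin Z_{t-2}$.
\item[W2.] $\Theta_t\cdot PH_t\geq2^{1/R}H_{t+1}$ for $r<t<T$.
\item[W3.] $\pi(H_T)\geq1/2$.
\end{description}
\end{lem}
\begin{proof}
Choose $\omega$ such that $2\omega R(4/3)^R\leq\sqrt{\beta/10}$, and assume that $2\Lambda^R\sqrt\eta\leq\omega$. Let $z_r$ be the all-ones vector, and proceed recursively for $t\geq r$. Set $\hat z_t=\min\{z_t,1\}$ if $R$ divides $t-r$, and $\hat z_t=z_t$ otherwise. Obtain $H_{t+1}$ from $2^{-1/R}\Theta_t\hat z_t$ by setting to zero all entries that are less than $\omega$ or that belong to $Z_{t-1}$. Finally, let $z_{t+1}=PH_{t+1}$.

The maximum norm grows by a factor of at most $\Lambda$ per step and is reset to at most $1$ every $R$ steps. Hence {\bf W1} holds, and {\bf W2} is immediate from the construction.

Moreover, $\Lambda^{-R}\hat z_t\in\mathcal F$. So {\bf R2} and Lemma~\ref{Lemma_Z} give
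$$\|z_{t+1}-2^{-1/R}L_t\hat z_t\|\leq\Lambda^R\eta+\omega+\Lambda^R\sqrt\eta\leq2\omega.$$
Each $L_t$ has norm at most $4/3$. Thus, if $R$ divides $t-r$, then
$$\|z_{t+R}-\tfrac12L_{t+R-1}\cdots L_t\hat z_t\|\leq\sqrt{\beta/10}.$$
By Proposition~\ref{Prop_growth} and Chebyshev's inequality, $\pi(z_t<1)\leq\beta$ implies $\pi(z_{t+R}<1)\leq0.9\beta+0.1\beta$. By induction $\pi(z_T<1)\leq\beta\leq1/2$. Since $\pi(H_T)=\pi(z_T)$, this proves {\bf W3}.
\end{proof}

All probabilities from now on are conditional on the trajectory. This conditioning imposes one constraint on each triple of samples, namely that its majority has the prescribed value. Consequently, \emph{the triples remain independent}.

Consider a vertex $v$ with $\Theta_t(v)>0$, so that $X_{t+1}(v)=1$, and write $p=p_t(v)$. Then $(v,t+1)$ has parents with probability $3p^2(1-p)/a_t(v)$. If it does, they are two independent uniformly random neighbors with opinion $1$. We \emph{retain} the pair of parents with probability $D_t(v)/f'(M_t(v))$, using an independent coin. By~(\ref{eqa}), a pair exists and is retained with probability $p\,\Theta_t(v)/2$.

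Let $N_v(u)\in\{0,1,2\}$ be the number of retained parents equal to $(u,t)$. It vanishes unless $X_t(u)=1$. If $X_t(u)=1$, then by~(\ref{eqbasic}) and~(\ref{eqnondeg}),
\begin{equation}\label{eqN}
\E N_v(u)=\Theta_t(v)P(v,u),\qquad\E[N_v(u)(N_v(u)-1)]=\frac{\Theta_t(v)P(v,u)^2}p\leq\frac6{cd}\,\E N_v(u).
\end{equation}

For $r<t<T$ and $S\subset\supp\,H_{t+1}$, let $N=\sum_{v\in S}N_v$, and define the next generation by
$$S'=\{u\in\supp\,H_t:\ N(u)\geq1\}.$$
We track the weight of $S$, and a second quantity that measures its tendency to produce collisions:
$$W_{t+1}(S)=\sum_{v\in S}H_{t+1}(v),\qquad\Gamma_{t+1}(S)=n\|P(\Theta_t\one_S/\nu)\|^2.$$
Below, $C$ denotes constants that depend neither on $\eta$ nor on $d$.

\begin{lem}\label{Lemma_drift}
We have
\begin{align*}
\E W_t(S')&\geq2^{1/R}W_{t+1}(S)-C\,\Gamma_{t+1}(S)-C|S|/d,\\
\E\Gamma_t(S')&\leq\rho\,\Gamma_{t+1}(S)+C(\eta+1/d+|S|/n)\,|S|.
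\end{align*}
\end{lem}
\begin{proof}
Let $U=P(\Theta_t\one_S/\nu)$. By~(\ref{eqN}) and reversibility, $\E N(u)=\nu(u)U(u)$ if $X_t(u)=1$. Both $H_t$ and $\Theta_{t-1}$ vanish at all other vertices.

For the first bound we use $\one\{N\geq1\}\geq N-\frac12N(N-1)$. By {\bf W2},
$$\sum_uH_t(u)\,\E N(u)=\sum_{v\in S}\Theta_t(v)(PH_t)(v)\geq2^{1/R}W_{t+1}(S).$$
By~(\ref{eqN}) and independence,
$$\sum_u\E[N(u)(N(u)-1)]\leq\sum_u\nu(u)^2U(u)^2+\frac6{cd}\cdot2|S|\leq K\,\Gamma_{t+1}(S)+C|S|/d.$$
Since $H_t\leq\Lambda^R$, the first bound follows.

For the second bound, note that $\Gamma_t(S')\leq n\|P(\Theta_{t-1}N/\nu)\|^2$. The vector inside the norm has mean $P(\Theta_{t-1}U)$. It is a sum of $|S|$ independent terms. Each has squared norm at most $C/(nd)$, because $\|P\one_{\{u\}}\|^2\leq\pi(u)/d$. Hence
$$\E\Gamma_t(S')\leq n\|P(\Theta_{t-1}U)\|^2+C|S|/d.$$
Furthermore, $P(\Theta_{t-1}U)=L_{t-1}U+B_{t-1}(\Theta_t\one_S/\nu)$. We have $\pi(U)\leq\Lambda|S|/n$, and $S$ avoids $Z_{t-1}$ by {\bf W1}. So~(\ref{eqL}) and Lemma~\ref{Lemma_Z} give
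$$\|P(\Theta_{t-1}U)\|\leq\rho\|U\|+C|S|/n+C\sqrt{\eta|S|/n}.$$
Now use $(\rho x+y)^2\leq\rho x^2+y^2/(1-\rho)$.
\end{proof}

\noindent\emph{Proof of Proposition~\ref{Prop_anc}.}
With $C$ as in Lemma~\ref{Lemma_drift}, define the potential
$$\Phi_t=W_t-\frac C{1-\rho}\Gamma_t.$$
By {\bf W1} we have $\omega|S|\leq W_{t+1}(S)\leq\Lambda^R|S|$. So Lemma~\ref{Lemma_drift} implies that
$$\E\Phi_t(S')\geq\Phi_{t+1}(S)+(2^{1/R}-1)\,\omega|S|-C'(\eta+1/d+|S|/n)\,|S|$$
for another constant $C'$ that is independent of $\eta$ and $d$. We now fix $\eta$ sufficiently small. Then there are constants $\eps_1,\eps_2>0$ such that for large $d$,
$$\E\Phi_t(S')\geq\Phi_{t+1}(S)+2\eps_2|S|\qquad\mbox{whenever }|S|\leq\eps_1n.$$

Changing the retained parents of one vertex of $S$ adds or removes at most four elements of $S'$. Each of these affects $W_t$ by at most $\Lambda^R$ and $\Gamma_t$ by at most $2K\Lambda^2$. By McDiarmid's inequality, there is therefore a constant $\kappa_0>0$ such that for $0<\kappa\leq\kappa_0$ and $|S|\leq\eps_1n$,
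\begin{equation}\label{eqsuper}
\E\,e^{-\kappa\Phi_t(S')}\leq e^{-\kappa(\Phi_{t+1}(S)+\eps_2|S|)}\leq e^{-\kappa(1+\eps_3)\Phi_{t+1}(S)},\qquad\mbox{where }\eps_3=\eps_2\Lambda^{-R}.
\end{equation}

Choose $T=O(\log n)$ such that $R$ divides $T-r$ and $I=T-r-1$ satisfies $(1+\eps_3)^I\geq4\Lambda^Rn/\omega$. Fix $v\in\supp\,H_T$. Let $S_0=\{v\}$ and $S_{i+1}=S_i'$ for $i<I$. By {\bf W1}, $S_i\subset A_{T-i}(v)$ for $1\leq i\leq I$. Since $\Gamma_T(S_0)=O(1/d)$, we have $\Phi_T(S_0)\geq\omega/2$ for large $d$.

Let $\kappa_i=\kappa_0(1+\eps_3)^{-i}$, and let $\mathcal S$ be the event that $|S_i|\leq\eps_1n$ for all $i\leq I$. The choices in different rounds are independent. Applying~(\ref{eqsuper}) repeatedly, we thus obtain
$$\E\big[e^{-\kappa_I\Phi_{T-I}(S_I)}\one_{\mathcal S}\big]\leq e^{-\kappa_0\omega/2}.$$
On the other hand, $\kappa_I\Phi_{T-I}(S_I)\leq\kappa_I\Lambda^Rn\leq\kappa_0\omega/4$ always holds. Hence $\pr[\mathcal S]\leq e^{-\kappa_0\omega/4}$. As $|S_0|\leq\eps_1n$ for large $n$, it follows that
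$$\E\sum_{s=1}^{T-1}|A_s(v)|\geq(1-e^{-\kappa_0\omega/4})\,\eps_1n.$$
Finally, {\bf W1} and {\bf W3} show that $\supp\,H_T$ has at least $n/(2K\Lambda^R)$ elements. Summing over these vertices $v$ completes the proof.\qed

\section{Proofs of Proposition~\ref{Prop_sharp} and Corollary~\ref{Cor_examples}}

\noindent\emph{Proof of Proposition~\ref{Prop_sharp}.}
Fix $3/4<\mu<\min\{\lambda,1\}$. Join two cliques of size $N=n/2$ by a $b$-regular bipartite graph, where $b=\lfloor N(1-\mu)/(1+\mu)\rfloor$. The resulting graph is regular of degree $d=N-1+b$. Let $\chi$ be $1$ on the first clique and $-1$ on the second. Then $\chi$ is an eigenvector of $P$ with eigenvalue $(N-1-b)/d=\mu+o(1)$. On the orthogonal complement of $\chi$ and the constants, $P$ has norm at most $(1+b)/d\leq1/8+o(1)$. Thus $\lambda(G)\leq\lambda$ for large $n$.

Let $m_*=\sqrt{3-2/\mu}$. Then $\mu f(m_*)=m_*$ and $1/3<m_*^2<1$, so $0<f'(m_*)<1$. Choose $\delta,\kappa>0$ such that $[m_*-\delta,m_*+\delta]\subset(0,1)$ and $f'\leq1-\kappa$ on this interval. Call $X$ \emph{split} if $\|PX-m_*\chi\|_\infty\leq\delta$. A split configuration contains both opinions.

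If $X_t$ is split, then $\|Pf(M_t)-m_*\chi\|_\infty\leq(1-\kappa)\delta+o(1)$. By Hoeffding's inequality and a union bound over the vertices, $X_{t+1}$ is then split with probability $1-e^{-\Omega(n)}$. The same estimate, applied to independent opinions with means $f(m_*)\chi$, shows that a split configuration exists. Start from one, and take a union bound over $e^{\kappa'n}$ rounds for a small constant $\kappa'>0$.\qed

\medskip\noindent\emph{Proof of Corollary~\ref{Cor_examples}.}
Apply Theorem~\ref{Thm_main} with $\lambda=1/2$ and $K=4$, and let $\lambda_0=1/(2d_0)$. For any graph, $\mathrm{tr}\,P=0$ implies $\lambda(G)\geq1/(n-1)$. For a $d$-regular graph we also have $n/d=\mathrm{tr}\,P^2\leq1+n\lambda(G)^2$. So if $\lambda(G)\leq\lambda_0$, then $1/d\leq\lambda_0+\lambda_0^2\leq1/d_0$. This proves the first assertion.

For fixed $d\geq3$, Friedman's theorem~\cite{Friedman} states that a random $d$-regular graph has $\lambda(G)\leq2\sqrt{d-1}/d+o(1)$ w.h.p. This proves the second assertion.

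If $np\geq d_1\log n$ for a large constant $d_1$, then w.h.p.\ all degrees of $G(n,p)$ lie in $[np/2,2np]$ by the Chernoff bound. Moreover, $\lambda(G)=O(\sqrt{\log n/(np)})$ w.h.p.~\cite{CR}. This proves the third assertion.\qed

\section{Conclusion}

For 3-Majority with two opinions on graphs with large comparable degrees, the worst-case consensus time is logarithmic below the eigenvalue $3/4$ and can be exponential above it. The following questions remain open.
\begin{enumerate}
\item Our constant $d_0$ is not explicit. For which small $d$ does the random $d$-regular graph have logarithmic consensus time from every start?
\item We have not treated the other rules in~\cite{SS20}. Lemma~\ref{Lemma_inf} extends to any monotone rule, such as 2-Choices. The analysis of periodic orbits, however, uses the particular cubic $f$.
\item With three or more opinions the dynamics is no longer monotone. What can replace the bound on the total influence?
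\end{enumerate}

\end{document}
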